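\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for a nonlocal elliptic system]{A short proof of uniqueness for a nonlocal elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wei showed that for $1/4<s<1$ the system
\[-\Ds u=uv^2,\quad -\Ds v=vu^2,\quad u,v>0\ \mbox{ in }\R\]
has at most one solution modulo its symmetries. We give a short proof, which works for every $s\in(0,1)$. A Pohozaev identity with an exponential weight bounds the growth from above, and a differential inequality on half circles bounds it from below. These two estimates determine a solution up to a bounded error, which is enough for the sliding method. No frequency function, blow down analysis or second order expansion is needed.
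\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the nonlocal system
\begin{equation}\label{sys}
-\Ds u=uv^2,\quad -\Ds v=vu^2,\quad u,v>0\quad\mbox{in }\R,
\end{equation}
where $0<s<1$. We give a simple proof of the uniqueness theorem of Wang and Wei \cite{WW}, and remove its restriction $s>1/4$.

The local counterpart, $\Delta u=uv^2$ and $\Delta v=vu^2$ in $\R^n$, describes the interface between two strongly competing densities. Among the known results on its positive solutions are the following.

\medskip

\noindent
(1) For $n=1$ there is a symmetric, nondegenerate solution (Berestycki-Lin-Wei-Zhao \cite{BLWZ}). It is unique modulo the symmetries of the system (Berestycki-Terracini-Wang-Wei \cite{BTWW}).

\noindent
(2) No solution grows at a rate less than one (Noris-Tavares-Terracini-Verzini \cite{NTTV}), and solutions of linear growth depend on one variable (Wang \cite{W1,W2}).

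\medskip

The fractional system appears as a blow up limit in the work of Terracini, Verzini and Zilio \cite{TVZ1,TVZ2} on uniform H\"older bounds. Besides uniqueness on the line, Wang and Wei proved that its solutions grow at most polynomially in every dimension. Terracini and Vita \cite{TV} then found that the optimal exponent for $n\geq2$ is $2s$.

We fix some notation. Put $a:=1-2s$ and
\[P_y(x):=\frac{d_s\,y^{2s}}{(x^2+y^2)^{\frac{1+2s}{2}}},\qquad K(x):=\frac{2s\,d_s}{|x|^{1+2s}},\]
where $d_s$ is such that $\int_\R P_y=1$. We normalize the operator by
\[\Ds g(x):=\mathrm{pv}\int_\R\big(g(x)-g(\xi)\big)K(x-\xi)\,d\xi.\]
Another normalization only multiplies the solutions of \eqref{sys} by a constant. The operator is defined for functions with
\begin{equation}\label{tail}
\int_\R |g(x)|(1+|x|)^{-1-2s}\,dx<\infty,
\end{equation}
so a solution of \eqref{sys} is a pair of positive continuous functions satisfying \eqref{tail} and the equations. By interior regularity \cite{S}, solutions are smooth.

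We write $g(x,y):=(P_y*g)(x)$ for the Caffarelli-Silvestre extension \cite{CS}, and set $L_ag:=\mathrm{div}(y^a\nabla g)$ and $\partial_y^ag:=\lim_{y\to0^+}y^ag_y$. For smooth $g$ we have $L_ag=0$ and $\partial_y^ag=-\Ds g$, and all the functions $\partial_x^jg$, $y^a\partial_y\partial_x^jg$ are continuous up to $\{y=0\}$. Thus
\begin{equation}\label{ext}
\left\{
\begin{aligned}
&L_au=L_av=0&&\mbox{in }\R^2_+,\\
&\partial_y^au=uv^2,\quad \partial_y^av=vu^2&&\mbox{on }\partial\R^2_+.
\end{aligned}\right.
\end{equation}
The upper half disc with center $(p,0)$ is $B_r^+(p)$, and $\partial^+B_r^+(p)$ is the curved part of its boundary. We omit $p$ when $p=0$. Finally $x_\pm:=\max\{\pm x,0\}$, and $A\asymp B$ means $cB\leq A\leq CB$. The positive constants $c,C$ depend only on $s$ in Sections 2--4. Afterwards they may also depend on the solutions considered.

The system is invariant under translations, under the scalings $(u,v)\mapsto(\lambda^su(\lambda\,\cdot),\lambda^sv(\lambda\,\cdot))$ with $\lambda>0$, and under the exchange of $u$ and $v$.

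\begin{thm}\label{main}
Let $s\in(0,1)$. Any two solutions of \eqref{sys} coincide after a scaling, a translation and possibly an exchange of the components. Moreover, for each solution there is $T\in\R$ such that
\[u(x,y)=v(2T-x,y)\quad\mbox{in }\overline{\R^2_+}.\]
\end{thm}

\begin{rmk}
For $s>1/4$ this is \cite[Theorem 1.1]{WW}. We refer to the arXiv version, where the exchange of components is left implicit and the result is phrased for \eqref{ext}, regarded as equivalent to \eqref{sys}. There $u$ and $v$ have to be understood as the extensions of their traces. Indeed, for all $A,B>0$ the pair
\[u=A+\frac{AB^2}{2s}y^{2s},\qquad v=B+\frac{A^2B}{2s}y^{2s}\]
solves \eqref{ext} without coming from \eqref{sys}, and both conclusions fail for this family. By Proposition \ref{app}, every positive solution of \eqref{ext} which is $o(|z|^{2s})$ as $z=(x,y)\to\infty$ does come from \eqref{sys}.
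\end{rmk}

We know of no proof other than that of \cite{WW}. It passes through a gradient estimate of Yau type, Almgren's formula, a blow down analysis resting on the uniform H\"older and Liouville theorems of \cite{TVZ1,TVZ2}, a classification of the limits, an Alt-Caffarelli-Friedman formula, and decay estimates for the solution and its derivatives. These lead to a two-term expansion at infinity, where $s>1/4$ is needed, and then to a sliding argument.

Two observations shorten this route. The first is that the Pohozaev identity can be written on the line with no derivatives of $u$ and $v$. For an exponential weight its kernel is positive away from the center, and since $u$ and $v$ are positive, this gives the sharp growth bound around every point (Proposition \ref{upper}). That bound replaces the frequency function and all the compactness theory. The second is that the difference of two solutions obeys a maximum principle outside a fixed interval. So we can slide as soon as the solutions are known up to $O(1)$.

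Several ingredients are borrowed. The sliding method is that of Berestycki-Nirenberg \cite{BN}, and its use for this problem comes from \cite{BTWW,WW}. Pohozaev identities for $\Ds$ with a general vector field are due to Djitte-Fall-Weth \cite{DFW}, and for $s=1/2$ the kernel in Lemma \ref{poh} appears in Kenig-Martel \cite{KM}. Section 4 is a version of the Carleman and Alt-Caffarelli-Friedman argument \cite{ACF}, which was adapted to competing systems in \cite{NTTV,W1,SZ} and to fractional ones in \cite{TVZ1,TVZ2}. Lemma \ref{mean} combines the usual half Harnack inequalities (see e.g.\ \cite{RS}) with a decay estimate like \cite[Lemma 3.5]{TVZ2}. We prove all of these in the form we need. Apart from the facts recalled above, the proof of Theorem \ref{main} quotes only M.~Riesz's Poisson formula for an interval and the identity $\Ds x_+^s=0$ in $(0,\infty)$.

Section 2 contains mean value estimates. The upper and lower growth bounds come from Sections 3 and 4. In Section 5 we deduce the behavior at infinity, and in Section 6 we prove Theorem \ref{main}. The appendix, which is not used in that proof, relates \eqref{ext} to \eqref{sys} and recovers the polynomial bound of \cite{WW,TV} in all dimensions.

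\section{Mean value estimates}

The value $g(p,r)$ serves as the average of $g$ around $p$ at scale $r$. If $g>0$, the formula for $P_y$ shows that $r^{-2s}g(p,r)$ decreases in $r$, and that
\begin{equation}\label{harnack}
g(x,y)\asymp g(p,r)\quad\mbox{if }|x-p|\leq4r\mbox{ and }r/4\leq y\leq 4r.
\end{equation}

\begin{lem}\label{mean}
Let $g>0$ be smooth and satisfy \eqref{tail} and $\Ds g+Vg=0$ in $\R$, where $V\geq0$. For $p\in\R$, $r>0$ and $I=[p-r,p+r]$ we have
\begin{equation}\label{sup}
\sup_{B_{3r}^+(p)}g\leq Cg(p,r)
\end{equation}
and
\begin{equation}\label{twosided}
\frac{c\,g(p,r)}{1+r^{2s}\sup_IV}\leq g(p)\leq\frac{C\,g(p,r)}{1+r^{2s}\inf_IV}.
\end{equation}
\end{lem}

\begin{proof}
We may take $p=0$ and $r=1$. By the divergence theorem,
\[\frac{d}{d\rho}\Big(\rho^{-1-a}\int_{\partial^+B_\rho^+}y^ag\Big)=\rho^{-1-a}\int_{-\rho}^\rho Vg\geq0.\]
Hence $g(0)\leq C\int_{B_1^+}y^ag\leq Cg(0,1)$, where we used $\int_{-1}^1P_y(x-\xi)\,dx\leq CP_1(\xi)$ for $y\leq1$. By translation and \eqref{harnack}, $g\leq Cg(0,1)$ on $[-4,4]$. Since $P_y(x-\xi)\leq CP_1(\xi)$ for $(x,y)\in B_3^+$ and $|\xi|\geq4$, \eqref{sup} follows.

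Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\zeta\leq1=\zeta(0)$, and let $M:=\max_{[-1,1]}g$. The maximum of $g+M\zeta$ over $[-1,1]$ is attained at a point $x_0$ with $|x_0|<\frac12$ and $g(x_0)\geq g(0)$. Therefore
\[g(0)\inf_IV\leq-\Ds g(x_0)\leq CM+\int_{|\xi|>1}g(\xi)K(x_0-\xi)\,d\xi\leq Cg(0,1).\]
Together with \eqref{sup}, this is the upper bound in \eqref{twosided}.

The function $h:=g-2g(0)\zeta$ attains its minimum over $\R$ at a point $x_1$ with $|x_1|<\frac12$, $h(x_1)\leq-g(0)$ and $g(x_1)\leq g(0)$. As $K(x_1-\xi)\geq cP_1(\xi)$,
\[\big(\sup_IV+C\big)g(0)\geq-\Ds h(x_1)\geq c\int_\R\big(h-h(x_1)\big)P_1\geq c\big(g(0,1)-g(0)\big).\]
This is the lower bound.
\end{proof}

In Sections 3--5, $(u,v)$ is a solution of \eqref{sys} and $w:=u+v$. The lemma applies to $u$, $v$ and $w$, with $V=v^2$, $u^2$ and $uv$ respectively. In particular, by \eqref{sup},
\begin{equation}\label{dom}
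\int_\R w(\xi)\min\{1,|x-\xi|^2\}K(x-\xi)\,d\xi\leq Cw(x,1)\leq C(1+|x|)^{2s}w(0,1).
\end{equation}

\section{Pohozaev identity and growth bound}

For a function $G(x,\xi)$ let
\[\langle G\rangle:=\iint_{\R^2}\big(u(x)u(\xi)+v(x)v(\xi)\big)\,G(x,\xi)\,K(x-\xi)\,dx\,d\xi.\]
For functions $X$ and $\eta$ on $\R$ let
\[S_X:=2\,\frac{X(x)-X(\xi)}{x-\xi}-X'(x)-X'(\xi),\qquad Q_\eta:=\big(\eta(x)-\eta(\xi)\big)^2.\]
The error formula for the trapezoidal rule reads
\begin{equation}\label{trap}
S_X=-(x-\xi)^2\int_0^1\tau(1-\tau)X'''\big(\xi+\tau(x-\xi)\big)\,d\tau.
\end{equation}

\begin{lem}\label{poh}
Let $X$ be smooth and $\eta$ Lipschitz, and suppose that $X,X',X'',X'''$, $\eta$ and $\eta'$ decay exponentially. Then
\begin{equation}\label{pohid}
\langle S_X\rangle=-2\sigma\int_\R X'u^2v^2,\qquad\mbox{where }\sigma:=\frac{4s-1}{2s+1}\in(-1,1),
\end{equation}
and
\begin{equation}\label{cacc}
\int_\R\eta^2u^2v^2\leq\frac14\langle Q_\eta\rangle.
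\end{equation}
\end{lem}

\begin{proof}
For some $\mu>0$, both $|S_X|$ and $Q_\eta$ are bounded by a multiple of
\[(e^{-\mu|x|}+e^{-\mu|\xi|})\min\{1,|x-\xi|^2\}.\]
By \eqref{sup} and \eqref{dom} all the integrals converge absolutely. By dominated convergence we may assume that $X$ and $\eta$ have compact support.

The operator $\Ds$ is the convolution with a distribution $k$ which is homogeneous of degree $-1-2s$ and equals $-K$ away from $0$. By homogeneity, $xk'=-(1+2s)k$, and $x^2k$ is the locally integrable function $-x^2K$. Let
\[Ag:=Xg'+(\tfrac12-s)X'g,\qquad\mbox{so that}\qquad A^*g=-Xg'-(\tfrac12+s)X'g.\]
The Schwartz kernel of $\Ds A+A^*\Ds$ is
\[-\big(X(x)-X(\xi)\big)k'(x-\xi)-(\tfrac12+s)\big(X'(x)+X'(\xi)\big)k(x-\xi).\]
This equals $(\frac12+s)S_X\,k(x-\xi)$, which by \eqref{trap} is the function $-(\frac12+s)S_X\,K(x-\xi)$. So for $g\in C_c^\infty(\R)$,
\[-2\int_\R Ag\,\Ds g=(\tfrac12+s)\iint_{\R^2} g(x)g(\xi)\,S_X\,K(x-\xi).\]
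Cutting off at infinity and using \eqref{tail}, we may take $g=u$ and $g=v$. Adding the two identities gives \eqref{pohid}:
\[(\tfrac12+s)\langle S_X\rangle=\int_\R \Big(X(u^2v^2)'+(2-4s)X'u^2v^2\Big)=(1-4s)\int_\R X'u^2v^2.\]

Next, testing the equation of $u$ with $\eta^2u$ gives
\[\int_\R\eta^2u^2v^2=\frac12\iint_{\R^2}\Big(u(x)u(\xi)Q_\eta-\big((\eta u)(x)-(\eta u)(\xi)\big)^2\Big)K(x-\xi).\]
We drop the negative term and average with the same inequality for $v$. This gives \eqref{cacc}.
\end{proof}

\begin{prop}[\bf Upper bound]\label{upper}
For all $p\in\R$ and $R\geq1$,
\[w(p,R)\leq CR^s\,w(p,1).\]
\end{prop}

\begin{proof}
Take $p=0$. Fix a smooth odd function $\chi$ with $|\chi|\leq1$, which vanishes near $0$ and equals $1$ on $[1,\infty)$. We choose
\[\eta(x):=e^{-|x|/R},\qquad X:=\chi\eta^2.\]
The $C^3$ norm of $X$ and the Lipschitz norm of $\eta$ are bounded independently of $R\geq1$. Also $X'=-\frac2R\eta^2$ for $|x|\geq1$, and $|X'|\leq\frac2R\eta^2+C\zeta^2$ on $\R$, where $\zeta:=(2-|x|)_+$. We claim that
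\begin{equation}\label{sign}
RS_X\geq Q_\eta\quad\mbox{if }|x|,|\xi|\geq1.
\end{equation}
If $x$ and $\xi$ have opposite signs, the difference quotient of $X$ is positive, so $RS_X\geq2\eta(x)^2+2\eta(\xi)^2\geq Q_\eta$. If they have the same sign, then with $h:=|x-\xi|/R$,
\[RS_X-Q_\eta=2\eta(x)\eta(\xi)\Big(\cosh h+1-\frac{2\sinh h}{h}\Big)\geq0,\]
because $\tanh(h/2)\leq h/2$.

By \eqref{sup}, \eqref{dom} and \eqref{trap}, the region $\min\{|x|,|\xi|\}\leq2$ contributes at most $Cw(0,1)^2$ in absolute value to each of $\langle S_X\rangle$, $\langle Q_\eta\rangle$ and $\langle Q_\zeta\rangle$. Outside this region $Q_\zeta=0$. Hence \eqref{sign}, \eqref{pohid}, and \eqref{cacc} for $\eta$ and $\zeta$ give
\[\frac1R\langle Q_\eta\rangle-Cw(0,1)^2\leq\langle S_X\rangle\leq\frac{|\sigma|}{R}\langle Q_\eta\rangle+Cw(0,1)^2.\]
Since $|\sigma|<1$,
\begin{equation}\label{Qbound}
\langle Q_\eta\rangle\leq CR\,w(0,1)^2.
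\end{equation}

It remains to bound $\langle Q_\eta\rangle$ from below. Let $R\leq|x|\leq2R$ and $\delta\in(0,1)$. By \eqref{sup}, the points $\xi$ with $\big||\xi|-|x|\big|<\delta R$ contribute at most $C\delta\,u(0,R)$ to $u(0,R)=\int uP_R$. Fix $\delta=\delta(s)$ with $C\delta\leq\frac12$. For all other $\xi$ we have $Q_\eta\geq c$ and $K(x-\xi)\geq cR^{-2s}P_R(\xi)$. Therefore
\[\langle Q_\eta\rangle\geq cR^{-2s}u(0,R)\int_{R<|x|<2R}u\geq cR^{-1-2s}\Big(\int_{R<|x|<2R}u\Big)^2,\]
and likewise for $v$. By \eqref{Qbound}, $\int_{R<|x|<2R}w\leq CR^{1+s}w(0,1)$ for every $R\geq1$. Summing over dyadic scales gives the same bound for $\int_{|x|<R}w$. Finally,
\[w(0,R)\leq\frac CR\sum_{j\geq0}2^{-j(1+2s)}\int_{|x|<2^jR}w\leq CR^sw(0,1).\qedhere\]
\end{proof}

\section{Alt-Caffarelli-Friedman monotonicity formula}

The next proposition says that $u(p,r)v(p,r)$ grows at least like $r^{2s}$, and faster at the scales where $u$ and $v$ are small at the same point.

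\begin{prop}[\bf Lower bound]\label{acf}
There is $\eps_0=\eps_0(s)>0$ with the following property. For $p\in\R$, let $E_p$ be the set of $t\in\R$ such that at least one of the points $x=p\pm e^t$ satisfies both
\[u(x)\leq\eps_0u(p,e^t)\quad\mbox{and}\quad v(x)\leq\eps_0v(p,e^t).\]
Then there is a locally Lipschitz function $J_p(t)\asymp e^{-2st}u(p,e^t)v(p,e^t)$ such that
\begin{equation}\label{acfineq}
(\log J_p)'\geq\frac s2\mathbf 1_{E_p}-Ce^{-st}J_p^{-1/4}\quad\mbox{a.e.\ in }\R.
\end{equation}
\end{prop}

\begin{proof}
Take $p=0$. Let $\|\cdot\|$ be the norm of $L^2((0,\pi),\sin^a\theta\,d\theta)$, and let $L_\theta f:=\sin^{-a}\theta\,(\sin^a\theta\,f_\theta)_\theta$. Put
\[\bar u(t,\theta):=u(e^t\cos\theta,e^t\sin\theta),\qquad m_u(t):=\|\bar u(t,\cdot)\|,\qquad\phi_u:=\bar u/m_u,\]
\[\lambda_u(t):=\|\partial_\theta\phi_u\|^2+e^{2st}m_v^2\sum_{\theta\in\{0,\pi\}}\phi_u^2\phi_v^2,\]
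and define the same quantities for $v$. By \eqref{harnack} and \eqref{sup}, $m_u\asymp u(0,e^t)$.

By \eqref{ext}, $\bar u_{tt}+a\bar u_t+L_\theta\bar u=0$, and $\sin^a\theta\,\bar u_\theta$ equals $e^{2st}\bar u\bar v^2$ at $\theta=0$ and $-e^{2st}\bar u\bar v^2$ at $\theta=\pi$. Multiply by $\bar u\sin^a\theta$, integrate in $\theta$, and use $|m_u'|\leq\|\bar u_t\|$. This gives
\begin{equation}\label{carleman}
m_u''+am_u'\geq\lambda_um_u.
\end{equation}
Moreover $m_u'\geq0$, because $r^am_um_u'=\int_{B_r^+}y^a|\nabla u|^2+\int_{-r}^ru^2v^2$ for $r=e^t$. Define
\[F_u:=(1-s)m_u+\min\{m_u',2sm_u\},\qquad J_0:=e^{-2st}F_uF_v.\]
Then $(1-s)m_u\leq F_u\leq(1+s)m_u$, so $J_0$ has the required size.

\medskip
\noindent{\bf Step 1.} Let $\Lambda_0=0$, $\Lambda_1=s(1-s)$ and $\Lambda_2=2s$. We claim that wherever $F_u$ is differentiable, for $j\in\{0,1,2\}$ and $\eps\geq0$,
\begin{equation}\label{rate}
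\lambda_u\geq\Lambda_j-\eps\quad\Longrightarrow\quad(\log F_u)'\geq js-\frac{\eps}{1-s}.
\end{equation}
If $m_u'\geq2sm_u$, then $(\log F_u)'=m_u'/m_u\geq2s$. Otherwise \eqref{carleman} gives $F_u'\geq sm_u'+\lambda_um_u$. The quantity $sm_u'+\Lambda_jm_u-jsF_u$ equals $sm_u'$, $0$ and $s(2sm_u-m_u')$ for $j=0,1,2$. All three are nonnegative, which proves \eqref{rate}.

\medskip
\noindent{\bf Step 2.} The functions $1$, $\cos^{2s}(\theta/2)$ and $\sin^{2s}\theta$ solve $-L_\theta f=\Lambda_jf$ for $j=0,1,2$ respectively. They are positive in $(0,\pi)$, vanish at $j$ endpoints, and satisfy $\sin^a\theta\,f_\theta=0$ at the remaining ones. So they are first eigenfunctions, and $\|f_\theta\|^2\geq\Lambda_j\|f\|^2$ for every $f$ vanishing at $j$ endpoints. If $\phi_u\leq\eps$ at $j$ endpoints, we apply this to $f=(\phi_u-\eps)_+$ and get $\lambda_u\geq\Lambda_j-C\eps$. Thus
\begin{equation}\label{count}
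\phi_u\leq\eps\mbox{ at $j$ endpoints}\quad\Longrightarrow\quad(\log F_u)'\geq js-C\eps.
\end{equation}
Both steps also apply to $v$.

\medskip
\noindent{\bf Step 3.} Note that for $t\in E_0$ there is an endpoint where $\phi_u,\phi_v\leq C\eps_0$.

Suppose first that $\lambda_u\geq2s$. By \eqref{rate}, $(\log F_u)'\geq2s$ and $(\log F_v)'\geq0$. If $t\in E_0$, then \eqref{count} improves the latter to $(\log F_v)'\geq s-C\eps_0$. The case $\lambda_v\geq2s$ is symmetric.

Suppose now that $\lambda_u,\lambda_v<2s$. At each endpoint,
\[e^{2st}m_um_v\,\phi_u^2\phi_v^2\leq\sqrt{\lambda_u\lambda_v}\leq2s,\]
so $\min\{\phi_u,\phi_v\}\leq\eps_1:=Ce^{-st}J_0^{-1/4}$ there. Hence two of the four endpoint values of $\phi_u,\phi_v$ are at most $\eps_1$. If $t\in E_0$, three of them are at most $\eps_1+C\eps_0$. We apply \eqref{count} to $u$ and $v$ and add.

In all cases,
\[(\log F_uF_v)'\geq2s+(s-C\eps_0)\mathbf 1_{E_0}-Ce^{-st}J_0^{-1/4}.\]
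For small $\eps_0$ this is \eqref{acfineq}.
\end{proof}

\section{Asymptotics at infinity}

\begin{prop}\label{asym}
After exchanging $u$ and $v$ if necessary, we have for $x\geq0$
\begin{equation}\label{bounds}
u(x)\asymp(1+x)^s,\quad v(-x)\asymp(1+x)^s,\quad v(x)+u(-x)\leq C(1+x)^{-3s}.
\end{equation}
Moreover, there are $\alpha,\beta>0$ such that
\begin{equation}\label{expansion}
|u-\alpha x_+^s|+|v-\beta x_-^s|\leq C\quad\mbox{in }\R.
\end{equation}
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} \emph{The product $u(p,1)v(p,1)$ is bounded.} By \eqref{harnack} and Proposition \ref{upper},
\begin{equation}\label{Jbound}
J_p(t)\leq Ce^{-2st}w(0,e^t)^2\leq C\quad\mbox{if }e^t\geq\max\{1,|p|\},
\end{equation}
with $C$ independent of $p$. By \eqref{acfineq}, $(J_p^{1/4})'\geq-Ce^{-st}$. Integrating from $0$ to a large $t$ gives $J_p(0)\leq C$.

\medskip
\noindent{\bf Step 2.} \emph{The sum $w(p,1)$ tends to infinity as $|p|\to\infty$.} By \eqref{sup}, $u(0,r)v(0,r)\geq cu(0)v(0)$ for all $r$. So $J_0\geq ce^{-2st}$, and \eqref{acfineq} gives
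\[(\log J_0)'\geq\frac s2\mathbf 1_{E_0}-Ce^{-st/2}.\]
Hence $J_0\geq c$ on $[0,\infty)$ and, by \eqref{Jbound}, $E_0\cap[0,\infty)$ has finite measure. The first fact and Proposition \ref{upper} imply
\begin{equation}\label{sharp}
u(0,r)\asymp r^s,\qquad v(0,r)\asymp r^s\qquad\mbox{for }r\geq1.
\end{equation}
Let $\delta\in(0,1)$. By the second fact, for $|p|$ large there is an $x$ between $p$ and $(1+\delta)p$ with $\log|x|\notin E_0$. Using \eqref{sharp}, \eqref{sup} and Proposition \ref{upper} in turn, we get
\[c|p|^s\leq w(x)\leq Cw(p,\delta|p|)\leq C\delta^s|p|^sw(p,1),\]
with constants independent of $\delta$. Thus $\liminf_{|p|\to\infty}w(p,1)\geq c\delta^{-s}$ for every $\delta$.

\medskip
\noindent{\bf Step 3.} \emph{Proof of \eqref{bounds}.} By Steps 1 and 2 and continuity, at each end of the line one of $u(p,1)$, $v(p,1)$ tends to $\infty$ and the other to $0$. The same component cannot tend to $0$ at both ends. Otherwise, by \eqref{sup}, its trace would attain a global maximum, where its fractional Laplacian is nonnegative, contrary to \eqref{sys}. So we may assume that $v(p,1)\to0$ at $+\infty$ and $u(p,1)\to0$ at $-\infty$.

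On $[0,\infty)$ we now have $v(x)\leq C$ and $u(x,1)\geq c$. Then \eqref{twosided} with $r=1$ gives $u(x)\geq c$ for $x\geq1$. By \eqref{harnack} and \eqref{sharp}, $u(x,x/2)\asymp v(x,x/2)\asymp x^s$ for $x\geq1$. Three applications of \eqref{twosided} with $r=x/2$ give successively, for large $x$,
\[v(x)\leq Cx^{-s},\qquad u(x)\asymp x^s,\qquad v(x)\leq Cx^{-3s}.\]
The negative half line is treated in the same way.

\medskip
\noindent{\bf Step 4.} \emph{Proof of \eqref{expansion}.} We recall M.~Riesz's formula (see \cite{B}). For $0<x<R$, the function
\[\Pi_R(x,\xi):=\frac{\sin\pi s}{\pi}\Big(\frac{x(R-x)}{\xi(\xi-R)}\Big)^s\frac1{|x-\xi|}\]
is a probability density on $\R\setminus[0,R]$. Let $H(x):=\int_{\R\setminus[0,R]}\Pi_R(x,\xi)u(\xi)\,d\xi$ in $(0,R)$, and $H:=u$ elsewhere. Then $H$ is continuous and $\Ds H=0$ in $(0,R)$.

The function $f:=H-u$ vanishes outside $(0,R)$. Inside, $0<\Ds f=uv^2\leq Cx^{-2s}$ by \eqref{bounds}. So $f\geq0$, and at a maximum point $x_0\in(0,R)$,
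\[Cx_0^{-2s}\geq\Ds f(x_0)\geq f(x_0)\int_{-\infty}^0K(x_0-\xi)\,d\xi=cf(x_0)x_0^{-2s}.\]
Hence $0\leq f\leq C$, uniformly in $R$. As $u$ is bounded on $(-\infty,0]$, it follows that
\[|u-h_R|\leq C\ \mbox{ in }(0,R),\qquad\mbox{where }h_R(x):=\int_R^\infty\Pi_R(x,\xi)u(\xi)\,d\xi.\]
In particular $h_R(1)$ converges to some $\alpha$ along a sequence $R\to\infty$. For fixed $x>0$, $\Pi_R(x,\xi)/\Pi_R(1,\xi)\to x^s$ uniformly in $\xi>R$. So $h_R(x)\to\alpha x^s$ along this sequence, and $|u-\alpha x_+^s|\leq C$. Since $u$ is unbounded, $\alpha>0$. The proof for $v$ is the same.
\end{proof}

\section{Sliding argument}

\begin{thm}\label{slide}
Let $(u_i,v_i)$, $i=1,2$, be solutions of \eqref{sys} satisfying \eqref{bounds} and \eqref{expansion} with coefficients $(\alpha_i,\beta_i)$. If $\alpha_1\geq\alpha_2$ and $\beta_1\leq\beta_2$, then the two solutions are translates of each other.
\end{thm}

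\begin{proof}
For $t\in\R$ put
\[(U_1,V_1):=(u_1,v_1)(\cdot+t),\qquad(U_2,V_2):=(u_2,v_2)(\cdot-t),\]
\[f:=U_2-U_1,\qquad g:=V_1-V_2.\]
By the hypothesis, $f$ and $g$ are bounded above for each $t$. Since $V_1^2-V_2^2\leq2V_1g$ and $U_2^2-U_1^2\leq2U_2f$, the equations give
\begin{equation}\label{coop}
\Ds f\leq-V_2^2f+2U_1V_1\,g,\qquad\Ds g\leq-U_1^2g+2U_2V_2\,f.
\end{equation}
Let $\Gamma$ be the closed set of those $t$ for which $f,g\leq0$ in $\R$. As $f(0)\to+\infty$ when $t\to-\infty$, we have $\Gamma\subset(-N,\infty)$ for some $N\geq1$.

\medskip
\noindent{\bf Claim.} \emph{There is an $R$ such that, if $t\geq-N$ and $f,g\leq0$ in $[-R,R]$, then $t\in\Gamma$.}

\medskip
By \eqref{bounds}, uniformly in $t\geq-N$,
\begin{equation}\label{coef}
\begin{aligned}
&U_1\geq cx^s,&&U_1V_1\leq Cx^{-2s},&&U_2V_2\leq C&&\mbox{for }x\geq2N,\\
&V_2\geq c|x|^s,&&U_2V_2\leq C|x|^{-2s},&&U_1V_1\leq C&&\mbox{for }x\leq-2N.
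\end{aligned}
\end{equation}
Let $\gamma:=s/2$. By homogeneity, for $x>0$,
\[\Ds x_+^\gamma=c_1x^{\gamma-2s},\qquad\Ds x_-^\gamma=-c_2x^{\gamma-2s}.\]
Clearly $c_2>0$. Also $c_1>0$, because $\frac12(1+x_+^s)$ is $s$-harmonic in $(0,\infty)$ and touches $x_+^\gamma$ from above at $x=1$. For a small $\eps>0$ define
\[\Phi:=x_+^\gamma+\eps x_-^\gamma,\qquad\Psi:=\eps x_+^\gamma+x_-^\gamma.\]

Let $R\geq2N$ and $t\geq-N$, and suppose that $f,g\leq0$ in $[-R,R]$ but $t\notin\Gamma$. Then
\[\tau:=\sup_{|x|\geq R}\max\{f/\Phi,\,g/\Psi\}\]
is positive and is attained at some $x_0$ with $|x_0|>R$. We have $f\leq\tau\Phi$ and $g\leq\tau\Psi$ in all of $\R$. By the symmetry of \eqref{coop} and \eqref{coef}, we may assume $x_0>R$.

If $f(x_0)=\tau\Phi(x_0)$, then $\tau\Ds\Phi\leq\Ds f$ at $x_0$. We insert \eqref{coop} and \eqref{coef} and divide by $\tau x_0^{\gamma-2s}$, obtaining
\[c_1-\eps c_2\leq C\eps.\]
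Fix $\eps$ so small that this is false. Then $g(x_0)=\tau\Psi(x_0)$, and in the same way
\[-c_2\leq-c\eps x_0^{4s}+Cx_0^{2s}.\]
This is false if $R$ is large, and the claim is proved.

\medskip
As $t\to+\infty$, both $f$ and $g$ tend to $-\infty$ uniformly in $[-R,R]$, by \eqref{bounds}. So $\Gamma$ is not empty. Take $t=\min\Gamma$. If $f$ and $g$ were both negative throughout $[-R,R]$, then by continuity and the claim $\Gamma$ would contain smaller values of $t$. So one of them vanishes somewhere, say $f(x_0)=0$. This is a global maximum of $f$, and by \eqref{coop},
\[0\leq\Ds f(x_0)\leq2U_1(x_0)V_1(x_0)\,g(x_0)\leq0.\]
Hence $f\equiv0$ and $g(x_0)=0$. The second inequality in \eqref{coop} then gives $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given two solutions, order the components of each as in Proposition \ref{asym}. Scaling by $\lambda$ multiplies $\alpha$ and $\beta$ by $\lambda^{2s}$, so we can arrange $\alpha_1=\alpha_2$. We number the solutions so that $\beta_1\leq\beta_2$. By Theorem \ref{slide} they differ by a translation.

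If $(u,v)$ has coefficients $(\alpha,\beta)$, then $(v(-x),u(-x))$ is a solution with coefficients $(\beta,\alpha)$. Taken in a suitable order, these two solutions satisfy the hypothesis of Theorem \ref{slide}. Hence $u(x)=v(2T-x)$ for some $T$. Convolution with $P_y$ gives $u(x,y)=v(2T-x,y)$.
\end{proof}

\appendix
\section{Positive solutions of the extension problem}

Here $z=(x,y)\in\R^{n+1}_+$ with $n\geq1$. The extension of a function on $\R^n$ is its convolution with the normalized kernel proportional to $y^{2s}|z|^{-n-2s}$.

\begin{prop}\label{app}
Let $u\geq0$ be continuous in $\overline{\R^{n+1}_+}$, with $L_au=0$ in $\R^{n+1}_+$.
\begin{enumerate}
\item We have $\int_{\R^n}u(x,0)(1+|x|)^{-n-2s}dx<\infty$. If $u=o(|z|^{2s})$ at infinity, then $u$ is the extension of its trace.
\item If $u$ has locally finite energy and $\partial_y^au\geq0$ weakly, then $u\leq C(1+|z|)^{2s}$.
\end{enumerate}
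\end{prop}

\begin{proof}
Let $b_u(r):=r^{-n-1-2s}\int_{\partial^+B_r^+}yu$. By continuity and interior gradient estimates, $y|\nabla u|\to0$ locally uniformly as $y\to0$. So Green's identity for $u$ and the $L_a$-harmonic function $y^{2s}$ gives
\begin{equation}\label{green}
b_u'(r)=-2s\,r^{-n-1-2s}\int_{|x|<r}u(x,0)\,dx.
\end{equation}

(1) Since $b_u\geq0$, integrating \eqref{green} over $(1,\infty)$ proves the first assertion. Let $\tilde u$ be the extension of the trace. The maximum principle, applied to the extensions of compactly supported truncations of the trace, shows that $\tilde u\leq u$. By \eqref{green}, $b_{u-\tilde u}$ is constant. If $u=o(|z|^{2s})$, this constant is $0$, and so $u=\tilde u$.

(2) By \eqref{green}, $\int_{B_r^+}yu\leq Cr^{n+2+2s}$ for $r\geq1$. The even reflection of $u$ is a subsolution for $\mathrm{div}(|y|^a\nabla\,\cdot\,)$. Fix $0<q<1-s$. Moser's local bound for such subsolutions \cite{FKS}, followed by H\"older's inequality, gives
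\[\sup_{B_{r/2}^+}u\leq C\Big(r^{-n-1-a}\int_{B_r^+}y^au^q\Big)^{1/q}\leq Cr^{-n-2}\int_{B_r^+}yu\leq Cr^{2s}.\]
The choice of $q$ makes the weight $y^{(a-q)/(1-q)}$ in H\"older's inequality locally integrable.
\end{proof}

\end{document}
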